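# IMPULSES, SIGNS AND THE SUPPORT THEOREM FOR A TWO SPACE-DIMENSIONAL WAVE EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Millet and Sanz-Solé describing the support, in Hölder norm, of the solution to a stochastic wave equation in the plane with Lipschitz coefficients. No Wong–Zakai approximation is needed. One inclusion holds because the Euler scheme is a controlled equation whose control consists of finitely many impulses. For the other, we keep the stochastic convolution small by selecting, at each time step, the sign of a small Gaussian increment.

## 1. Introduction and Preliminaries

This paper concerns the support of the law of the solution to

$$
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=\sigma(u)\,F(dt,dx)+b(u),\qquad u(0,\cdot)=u_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=v_0, \tag{1.1}
$$

on $[0,T]\times\mathbb R^2$. The noise $F$ is centered and Gaussian, with covariance $\delta_0(t-s)f(|x-y|)$. The function $f:(0,\infty)\to[0,\infty)$ is continuous and $f(|\cdot|)$ is positive definite. Put

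$$
S(t,x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}\,1_{\{|x|<t\}},\qquad X^0(t,\cdot)=S(t,\cdot)*v_0+\frac{\partial}{\partial t}\big(S(t,\cdot)*u_0\big),
$$

so that $S(t,\cdot)=0$ for $t\le0$. Equation (1.1) is understood in the mild sense:

$$
u(t,x)=X^0(t,x)+\int_0^t\!\!\int_{\mathbb R^2}S(t-s,x-y)\big[\sigma(u(s,y))F(ds,dy)+b(u(s,y))\,ds\,dy\big]. \tag{1.2}
$$

The hypotheses are those of Millet and Sanz-Solé (2000).

**(C1)** For some $\beta\in(0,1)$ and all small $t>0$, $\int_0^t rf(r)\ln(1+t/r)\,dr\le Ct^\beta$.

**(C2)** The function $u_0$ is bounded and $\mathcal C^1$, its gradient is Hölder continuous of order $\frac{\beta}{2(1+\beta)}$, and $|v_0|+|\nabla u_0|\in L^{q_0}$ for some $q_0\in(4,\infty]$.

**(C3)** The coefficients $\sigma$ and $b$ are globally Lipschitz.

Under these hypotheses, Millet and Sanz-Solé (1999) showed that (1.2) has a unique solution, that it has continuous paths, and that its moments of every order are bounded on $[0,T]\times\mathbb R^2$. This is the only result on (1.2) that we borrow.

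Let $\tilde H$ be the separable Hilbert space associated with the form

$$
\langle\varphi,\psi\rangle=\iint\varphi(x)f(|x-y|)\psi(y)\,dx\,dy .
$$

Denote its norm by $\|\cdot\|$, and set $H=L^2([0,T];\tilde H)$. The skeleton $\Phi^h$ with control $h\in H$ solves

$$
\begin{aligned}
\Phi^h(t,x)=X^0(t,x)&+\int_0^t\big\langle S(t-s,x-\cdot)\,\sigma(\Phi^h(s,\cdot)),h(s)\big\rangle\,ds\\
&+\int_0^t\!\!\int_{\mathbb R^2}S(t-s,x-y)\,b(\Phi^h(s,y))\,dy\,ds .
\end{aligned} \tag{1.3}
$$

Millet and Sanz-Solé (2000) proved that the support of the law of $u$ in Hölder norm is the closure of the set of skeletons (Theorem 2.1 below). Their method goes back to Aida, Kusuoka and Stroock (1993), Millet and Sanz-Solé (1994), and Bally, Millet and Sanz-Solé (1995). It is also the method of the later work in dimension three by Delgado-Vences and Sanz-Solé (2014) and Delgado-Vences (2018). It requires a Wong–Zakai theorem for equations driven by both the noise and a delayed regularization of it. The regularized noise has diverging $H$-norm. One must therefore localize it, construct the approximating solutions, bound their Picard iterates and increments uniformly, and compare the two kinds of integrals.

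We avoid these equations by means of two observations.

1. The kernel $S(t,\cdot)$ is continuous in $\tilde H$ across $t=0$. Hence controls may be concentrated into impulses without leaving the closure of the skeletons. When the impulses are the increments of the noise, (1.3) becomes an Euler scheme, which converges by ordinary Itô calculus.
2. Over a time step of length $\delta$, the stochastic convolution changes by a conditionally Gaussian term of size $\delta^{1/2}$ and a remainder of size $o(\delta)$. With positive probability, each Gaussian term is small and has a favourable sign, so that only the squares of their norms accumulate.

Several ingredients have precedents. The frozen solution of Section 3 and the estimate (3.4) correspond to Lemma 2.5 in the preprint version of Millet and Sanz-Solé (2000). Athreya, Joseph and Mueller (2021) use freezing and successive conditioning for the heat equation with a uniformly elliptic coefficient. Here $\sigma$ may vanish. Our scheme is of the exponential type studied by Anton, Cohen, Larsson and Wang (2016). Splitting schemes for ordinary differential equations are viewed as impulsive controls by Beauchard, Busnot Laurent and Marbach (2024). Choosing signs successively in a uniformly smooth space is a classical device; see Lindenstrauss (1963). The Wong–Zakai results of Millet and Sanz-Solé are of independent interest, and we neither use nor reprove them.

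We now fix the notation. Given a compact set $K\subset\{|x|\le r_K\}$, with $r_K>0$, we work on the truncated cone

$$
D=\{(t,x):0\le t\le T,\ |x|\le r_K+T-t\}\supset[0,T]\times K .
$$

For $z=(t,x)$, write $|z|=|t|+|x|$ and $S_z(s)=S(t-s,x-\cdot)$. If $z\in D$, $s\ge0$ and $S_z(s)(y)\ne0$, then $s<t$ and $(s,y)\in D$. Thus (1.2) and (1.3) are closed equations on $D$. For a function $v$ on $D$, set

$$
|v|_t=\sup_{(s,y)\in D,\ s\le t}|v(s,y)|,\qquad \|v\|_\gamma=|v|_T+\sup_{z\ne z'}\frac{|v(z)-v(z')|}{|z-z'|^\gamma}.
$$

Let $(e_j)$ be an orthonormal basis of $\tilde H$. The processes $W_j(t)=\int_0^t\int e_j(y)F(ds,dy)$ are independent Brownian motions, and $(\mathcal F_t)$ denotes their completed filtration. We write $\int\langle g,dW\rangle=\sum_j\int\langle g,e_j\rangle\,dW_j$ and define

$$
\begin{gathered}
I_Ww(z)=\int_0^T\langle S_z(s)w(s),dW(s)\rangle,\qquad I_hw(z)=\int_0^T\langle S_z(s)w(s),h(s)\rangle\,ds,\\
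Lw(z)=\int_0^T\!\!\int S_z(s)(y)\,w(s,y)\,dy\,ds .
\end{gathered}
$$

The two equations then read

$$
u=X^0+I_W\sigma(u)+Lb(u),\qquad \Phi^h=X^0+I_h\sigma(\Phi^h)+Lb(\Phi^h).
$$

Put $\alpha=\beta/2$ and $N(\Gamma)=\big\|\,|\Gamma|\,\big\|+\int|\Gamma(y)|\,dy$. In the Appendix we check that $X^0$ is Hölder continuous on $D$, and that for $z,z'\in D$ and $s,s'\in[0,T]$,

$$
N\big(S_z(s)-S_{z'}(s')\big)\le C\big(|z-z'|+|s-s'|\big)^\alpha,\qquad N(S_z(s))\le C(t-s)_+^\alpha . \tag{1.4}
$$

With $m_h(s)=1+\|h(s)\|$, it follows that

$$
|I_hw|_t+|Lw|_t\le C\int_0^tm_h(s)\,|w|_s\,ds,\qquad \|I_hw\|_\alpha+\|Lw\|_\alpha\le C\,|w|_T\int_0^Tm_h(s)\,ds . \tag{1.5}
$$

By the first bound and Picard iteration, (1.3) has a unique solution in $\mathcal C(D)$.

From now on, fix $\gamma\in(0,\alpha)$, and then an even integer $p$ and a number $\rho$ such that

$$
\gamma+\frac6p<\rho<\alpha-\frac3p .
$$

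Let $\mathcal C_0^\rho$ be the space of $\rho$-Hölder functions on $D$ that vanish at $t=0$. For a deterministic function $\Gamma$ and a random function $Z$ on $\mathbb R^2$, Minkowski's and Schwarz's inequalities give

$$
\|\Gamma Z\|_{L^p(\Omega;\tilde H)}+\Big\|\int\Gamma Z\,dy\Big\|_{L^p}\le N(\Gamma)\sup_{y:\,\Gamma(y)\ne0}\|Z(y)\|_{L^p}. \tag{1.6}
$$

We use Burkholder's inequality in the form

$$
\Big\|\int_0^T\langle g,dW\rangle\Big\|_{L^p}^2\le C\int_0^T\|g(s)\|^2_{L^p(\Omega;\tilde H)}\,ds . \tag{1.7}
$$

Suppose that a predictable field $Z$ vanishes outside a time interval of length $\ell$. By (1.4), (1.6) and (1.7),

$$
\|I_WZ(z)-I_WZ(z')\|_{L^p}\le C\,\ell^{1/2}\,|z-z'|^\alpha\sup_D\|Z\|_{L^p}.
$$

Since $\rho<\alpha-3/p$, Kolmogorov's criterion provides a version of $I_WZ$ in $\mathcal C_0^\rho$ with

$$
E\|I_WZ\|_\rho\le C\,\ell^{1/2}\sup_D\|Z\|_{L^p}. \tag{1.8}
$$

For $n\ge1$ we write $\delta=T/n$ and $t_i=i\delta$. Constants $C$ may change from line to line, and never depend on $n$.

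Section 2 states the theorem and proves the first inclusion. Section 3 proves the second. The Appendix contains the estimates on the kernel.

## 2. Approximation by impulses and support theorem

The support of a law is the set of points around which every ball has positive probability.

**Theorem 2.1** (Millet and Sanz-Solé). *Suppose that (C1)–(C3) hold. Let $K\subset\mathbb R^2$ be compact and $0<\gamma<\frac{\beta}{2(1+\beta)}$. Then the support of the law of $u$ in $\mathcal C^\gamma([0,T]\times K)$ is the closure of $\{\Phi^h:h\in H\}$ in that space.*

We deduce this from two propositions. In both, (C1)–(C3) are assumed and $\gamma$ may be any number in $(0,\beta/2)$.

**Proposition 2.2.** *Almost surely, $\inf_{h\in H}\|u-\Phi^h\|_\gamma=0$.*

**Proposition 2.3.** *For every $h\in H$ and $\varepsilon>0$, $P(\|u-\Phi^h\|_\gamma<\varepsilon)>0$.*

*Proof of Theorem 2.1.* By (1.5), (1.8) and Lemma 4.3, both $u$ and $\Phi^h$ are $\gamma$-Hölder continuous on $D$. The norm of $\mathcal C^\gamma([0,T]\times K)$ is dominated by $\|\cdot\|_\gamma$. By Proposition 2.2, the closure of the skeletons has probability one, so it contains the support. By Proposition 2.3, the support contains every skeleton. Being closed, it contains their closure. □

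The same argument gives the theorem for every $\gamma<\beta/2$ such that $X^0$ is $\gamma$-Hölder continuous on $[0,T]\times K$.

We begin with a routine truncation.

**Lemma 2.4.** *It suffices to prove Propositions 2.2 and 2.3 for bounded $\sigma$ and $b$.*

*Proof.* For an integer $\lambda\ge1$, compose $\sigma$ and $b$ with $r\mapsto(-\lambda)\vee(r\wedge\lambda)$. Call the new coefficients $\sigma_\lambda,b_\lambda$ and the new solutions $u_\lambda,\Phi_\lambda^h$. By uniqueness, $\Phi^h=\Phi^h_\lambda$ on $D$ whenever $|\Phi^h|_T\wedge|\Phi^h_\lambda|_T<\lambda$.

The events $\Omega_t=\{|u|_t\wedge|u_\lambda|_t<\lambda\}\in\mathcal F_t$ decrease in $t$. On $\Omega_t$, up to time $t$,

$$
|\sigma(u)-\sigma_\lambda(u_\lambda)|+|b(u)-b_\lambda(u_\lambda)|\le C|u-u_\lambda| .
$$

By locality of the stochastic integral, (1.6) and (1.7), the bounded function

$$
\psi(t)=\sup_{(s,y)\in D,\ s\le t}\|1_{\Omega_s}(u-u_\lambda)(s,y)\|_{L^p}^2
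$$

satisfies $\psi(t)\le C\int_0^t\psi(s)\,ds$. Hence $\psi=0$, and $u=u_\lambda$ on $D$ almost surely on $\Omega_T$.

On the event $\{|u|_T<\lambda\}$, skeletons $\Phi_\lambda^{h}$ close enough to $u_\lambda=u$ have supremum less than $\lambda$, so they equal $\Phi^{h}$. Letting $\lambda\to\infty$ transfers Proposition 2.2. For Proposition 2.3, take $\lambda>|\Phi^h|_T+\varepsilon$. Then $\Phi_\lambda^h=\Phi^h$, and $u=u_\lambda$ almost surely on $\{\|u_\lambda-\Phi^h\|_\gamma<\varepsilon\}$. □

**From now on, $\sigma$ and $b$ are bounded.** The next lemma is deterministic.

**Lemma 2.5.** *Fix $n$. For every $a=(a_0,\dots,a_{n-1})\in\tilde H^n$, the equation*

$$
v(z)=X^0(z)+\sum_{i<n}\big\langle S_z(t_i)\,\sigma(v(t_i)),a_i\big\rangle+Lb(v)(z) \tag{2.1}
$$

*has a unique solution $v^a\in\mathcal C(D)$, and $\inf_{h\in H}\|v^a-\Phi^h\|_\gamma=0$. The restriction of $v^a$ to times $t\le t_k$ is a continuous function of $(a_0,\dots,a_{k-1})$ alone.*

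*Proof.* For $0<\eta<\delta$, let $h_\eta=\eta^{-1}\sum_i1_{[t_i,t_i+\eta]}\,a_i$. The integral $\int_0^Tm_{h_\eta}(s)\,ds=T+\sum_i\|a_i\|$ does not depend on $\eta$. By (1.5), the functions $\Phi^{h_\eta}-X^0$ are therefore bounded in $\|\cdot\|_\alpha$. By the Arzelà–Ascoli theorem, there is $v\in\mathcal C(D)$ with $\|\Phi^{h_\eta}-v\|_\gamma\to0$ along a sequence $\eta\to0$. Using (1.5) again, along this sequence

$$
v=X^0+I_{h_\eta}\sigma(v)+Lb(v)+o(1)\quad\text{uniformly on }D .
$$

By (1.4) and the uniform continuity of $\sigma(v)$, the map $(z,s)\mapsto S_z(s)\sigma(v(s))$ is continuous from $D\times[0,T]$ to $\tilde H$. Hence $I_{h_\eta}\sigma(v)(z)$ tends to the sum in (2.1), and $v$ solves (2.1).

Now let $v,v'$ be solutions corresponding to $a,a'$. Since $S_z(t_i)=0$ for $t\le t_i$, Gronwall's lemma gives

$$
|v-v'|_{t_k}\le C\sum_{i<k}\big(\|a_i-a_i'\|+\|a_i\|\,|v-v'|_{t_i}\big).
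$$

Uniqueness and the last assertion follow by induction on $k$. □

*Proof of Proposition 2.2.* Let $\pi_n$ be the orthogonal projection of $\tilde H$ onto the span of $\{e_j:j\le n\}$. Define

$$
u_n=v^a,\qquad\text{where}\quad a_i=\sum_{j\le n}\big(W_j(t_{i+1})-W_j(t_i)\big)e_j .
$$

By Lemma 2.5, every path of $u_n$ is a limit of skeletons. It therefore suffices to show that $E\|u_n-u\|_\gamma^p\to0$.

By the same lemma, $u_n(t_i,\cdot)$ is $\mathcal F_{t_i}$-measurable. The sum in (2.1) is thus an Itô integral. Write $\underline s=t_i$ for $s\in(t_i,t_{i+1}]$, and put

$$
g_n(z,s)=S_z(s)\sigma(u_n(s)),\qquad g(z,s)=S_z(s)\sigma(u(s)).
$$

Then $Y_n=u_n-u$ satisfies

$$
Y_n(z)=\int_0^T\big\langle\pi_ng_n(z,\underline s)-g(z,s),dW(s)\big\rangle+L\big(b(u_n)-b(u)\big)(z). \tag{2.2}
$$

As the coefficients are bounded, (1.4) and (1.7) give

$$
\|Y_n(z)-Y_n(z')\|_{L^p}\le C|z-z'|^\alpha,\qquad Y_n(0,\cdot)=0 . \tag{2.3}
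$$

Almost surely, $g$ is continuous on $D\times[0,T]$, so it is uniformly continuous and has compact range in $\tilde H$. Therefore

$$
\eta_n=\sup_{z\in D,\ 0<s\le T}\|\pi_ng(z,\underline s)-g(z,s)\|\longrightarrow0\quad\text{a.s.}
$$

Since $\eta_n\le C$, the convergence also holds in $L^p$.

Set $\psi_n(t)=\sup\{\|Y_n(s,y)\|_{L^p}^2:(s,y)\in D,\ s\le t\}$, which is bounded by (2.3). By (1.6), the squared $L^p(\Omega;\tilde H)$-norm of $(g_n-g)(z,\underline s)$ is at most $C\psi_n(s)$ for $s\le t$. It is at most $C$ for $t<s\le t+\delta$, and it vanishes for larger $s$. Hence (2.2) yields

$$
\psi_n(t)\le C\big(\|\eta_n\|_{L^p}^2+\delta\big)+C\int_0^t\psi_n(s)\,ds ,
$$

and $\psi_n(T)\to0$ by Gronwall's lemma.

To pass to the Hölder norm, define for continuous $\varphi$ vanishing at $t=0$

$$
\|\varphi\|_*=\Big(\int_D\int_D\frac{|\varphi(z)-\varphi(z')|^p}{|z-z'|^{\gamma p+6}}\,dz\,dz'\Big)^{1/p}.
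$$

Then

$$
C^{-1}\|\varphi\|_\gamma\le\|\varphi\|_*\le C\|\varphi\|_{\gamma+6/p}. \tag{2.4}
$$

The second inequality is immediate. The first is the embedding $W^{\gamma+3/p,\,p}\subset\mathcal C^\gamma$ on a bounded Lipschitz domain of $\mathbb R^3$, applied to $\varphi$ minus its mean (Di Nezza, Palatucci and Valdinoci (2012), Theorems 5.4 and 8.2).

The integrand in

$$
E\|Y_n\|_*^p=\int_D\int_D\frac{E|Y_n(z)-Y_n(z')|^p}{|z-z'|^{\gamma p+6}}\,dz\,dz'
$$

is uniformly bounded by (2.3), and tends to zero for $z\ne z'$. Dominated convergence and (2.4) finish the proof. □

## 3. Small balls by a choice of signs

This section proves Proposition 2.3. The following lemma says that a Gaussian step has a definite chance of barely increasing the squared norm, wherever it starts.

**Lemma 3.1.** *Given $C_0,\varepsilon>0$, there is $c>0$ with the following property. If $G$ is a centered Gaussian process with paths in $\mathcal C_0^\rho$ and $E\|G\|_\rho\le C_0$, then for every $\varphi\in\mathcal C_0^\rho$,*

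$$
P\big(\|\varphi+G\|_*^2\le\|\varphi\|_*^2+\varepsilon^2\big)\ge c .
$$

*Proof.* We first recall the classical covering bound for Gaussian small balls. By (2.4) and the Arzelà–Ascoli theorem, the ball of radius $2C_0$ in $\mathcal C_0^\rho$ is covered by finitely many $\|\cdot\|_*$-balls of radius $\varepsilon/(2p)$. Their number $\nu$ does not depend on $G$. By Markov's inequality, one of them contains $G$ with probability at least $1/(2\nu)$. If $G'$ is an independent copy of $G$, then $(G-G')/\sqrt2$ has the law of $G$. Hence

$$
P(\|G\|_*\le\varepsilon/p)\ge(2\nu)^{-2}. \tag{3.1}
$$

Next, $\|\varphi\|_*$ is the $L^p(D\times D)$-norm of a linear image of $\varphi$, and $p$ is even. The binomial formula, Hölder's inequality and the bound $\binom p{2k}\le\binom{p/2}kp^{2k}$ give

$$
\frac{\|\varphi+G\|_*^p+\|\varphi-G\|_*^p}2\le\sum_{k=0}^{p/2}\binom p{2k}\|\varphi\|_*^{p-2k}\|G\|_*^{2k}\le\big(\|\varphi\|_*^2+p^2\|G\|_*^2\big)^{p/2}.
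$$

So, on the event in (3.1), at least one of $G$ and $-G$ satisfies the required inequality. They have the same law, and we may take $c=1/(8\nu^2)$. □

*Proof of Proposition 2.3.* Fix $h\in H$. Constants may now depend on $h$.

*Step 1: reduction to the stochastic convolution.* By the Cameron–Martin theorem, there is a probability $Q$ equivalent to $P$ under which the processes $B_j=W_j-\int_0^\cdot\langle h(s),e_j\rangle\,ds$ are independent $(\mathcal F_t)$-Brownian motions. Then

$$
u=X^0+M+I_h\sigma(u)+Lb(u),\qquad\text{where}\quad M=I_B\sigma(u).
$$

Subtract the equation for $\Phi^h$. The first bound in (1.5) and Gronwall's lemma give $|u-\Phi^h|_T\le C|M|_T$. The second bound and (2.4) then give

$$
\|u-\Phi^h\|_\gamma\le C\|M\|_* . \tag{3.2}
$$

It remains to show that $\|M\|_*$ is arbitrarily small with positive $Q$-probability.

*Step 2: one time step.* Let $\Delta_i=(t_i,t_{i+1}]$. Switch off the forcing at time $t_i$, that is, set

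$$
u^i=X^0+I_B\big(1_{[0,t_i]}\sigma(u)\big)+I_h\big(1_{[0,t_i]}\sigma(u)\big)+L\big(1_{[0,t_i]}b(u)\big).
$$

This is a continuous, $\mathcal F_{t_i}$-measurable field on $D$. We have $M=\sum_{i<n}(G_i+R_i)$, where

$$
G_i=I_B\big(1_{\Delta_i}\sigma(u^i)\big),\qquad R_i=I_B\big(1_{\Delta_i}[\sigma(u)-\sigma(u^i)]\big).
$$

Both are $\mathcal F_{t_{i+1}}$-measurable fields defined on the whole of $D$. The integrand of $G_i$ is $\mathcal F_{t_i}$-measurable, so $G_i$ is centered Gaussian conditionally on $\mathcal F_{t_i}$. We claim that

$$
E_Q\big(\|G_i\|_\rho\mid\mathcal F_{t_i}\big)\le C_0\,\delta^{1/2},\qquad E_Q\big(\|R_i\|_\rho\mid\mathcal F_{t_i}\big)\le C_0\,\delta^{1+\alpha}, \tag{3.3}
$$

with a deterministic constant $C_0$ independent of $i$ and $n$.

Let $A\in\mathcal F_{t_i}$ with $Q(A)>0$. Under $Q_A=Q(\cdot\mid A)$, the increments of $B$ after $t_i$ are still Brownian. Thus (1.7) and (1.8) apply to integrals over $\Delta_i$, with unchanged constants. For $z=(t,x)\in D$ with $t\in\Delta_i$, the difference $u(z)-u^i(z)$ consists of three integrals over $s\in(t_i,t]$. On this interval, $N(S_z(s))\le C\delta^\alpha$ by (1.4). Consequently

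$$
\|u(z)-u^i(z)\|_{L^p(Q_A)}\le C\delta^\alpha\big(\delta^{1/2}+\delta^{1/2}\|h\|_H+\delta\big)\le C\delta^{1/2+\alpha}. \tag{3.4}
$$

Now (1.8) gives $E_{Q_A}\|G_i\|_\rho\le C_0\delta^{1/2}$ because $\sigma$ is bounded, and $E_{Q_A}\|R_i\|_\rho\le C_0\delta^{1+\alpha}$ because $\sigma$ is Lipschitz. Since $A$ is arbitrary, (3.3) follows.

*Step 3: iteration.* Fix $\varepsilon>0$, and let $c$ be given by Lemma 3.1. It does not depend on $n$. Put $V_i=\sum_{k<i}G_k$ and

$$
A_i=\big\{\|V_i+G_i\|_*^2\le\|V_i\|_*^2+\varepsilon^2\delta\big\}\cap\big\{\|R_i\|_\rho\le\varepsilon\delta\big\}\in\mathcal F_{t_{i+1}} .
$$

Apply Lemma 3.1 to the conditional law of $\delta^{-1/2}G_i$ given $\mathcal F_{t_i}$, with $\varphi=\delta^{-1/2}V_i$. Apply Markov's inequality to $\|R_i\|_\rho$. By (3.3),

$$
Q(A_i\mid\mathcal F_{t_i})\ge c-C_0\,\delta^\alpha/\varepsilon\quad\text{a.s.}
$$

Choose $n$ so large that the right side is at least $c/2$. Successive conditioning gives

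$$
Q(A_0\cap\dots\cap A_{n-1})\ge(c/2)^n>0 .
$$

On this event $\|V_n\|_*^2\le n\varepsilon^2\delta=\varepsilon^2T$, and so

$$
\|M\|_*\le\|V_n\|_*+C\sum_{i<n}\|R_i\|_\rho\le\varepsilon\big(\sqrt T+CT\big).
$$

Since $\varepsilon$ is arbitrary and $Q$ is equivalent to $P$, the proposition follows from (3.2). □

## 4. Appendix

We prove (1.4) and the regularity of $X^0$. Both reduce to estimates on the annuli

$$
A(t,\ell)=\{y\in\mathbb R^2:0<t-|y|\le\ell\},
$$

whose area is at most $2\pi t\ell$. The norm $N$ is translation invariant and increasing in $|\Gamma|$. By monotone convergence, it is also countably subadditive.

**Lemma 4.1.** *Under (C1), $N(1_{A(t,\ell)})\le C\,t^{1/2}\ell^{1/2+\alpha}$ for $0<t\le T$ and $\ell>0$.*

*Proof.* We may assume $\ell\le t$. The bound for the $L^1$-norm then follows from $\alpha<1/2$.

Condition (C1) and the continuity of $f$ give $\int_0^\tau rf(r)\,dr\le C\tau^\beta$ for $\tau\le T$. Since $\beta<1$,

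$$
\int_0^T(r\wedge\ell)f(r)\,dr\le\sum_{k\ge0}2^{1-k}\int_0^{T\wedge2^k\ell}rf(r)\,dr\le C\ell^\beta . \tag{4.1}
$$

Let $y\in A(t,\ell)$ and $r\le t/2$. We claim that the circle with center $y$ and radius $r$ meets $A(t,\ell)$ in a set of length at most $C(r\wedge\ell)$. This is clear if $r\le8\ell$. Otherwise $\ell<t/16$, so $|y|\ge t/2$. Let $y'$ belong to the intersection, and let $\theta$ be the angle between $y$ and $y'-y$. From $\big||y'|^2-|y|^2\big|\le2t\ell$ we get

$$
\Big|\cos\theta+\frac r{2|y|}\Big|\le\frac{2\ell}r<\frac14,\qquad\text{with}\quad \frac r{2|y|}\le\frac12 .
$$

Thus $\cos\theta$ lies in a subinterval of $[-3/4,3/4]$ of length $4\ell/r$. The admissible angles have measure at most $C\ell/r$, which proves the claim.

A grid of squares of side $t/3$ cuts $A(t,\ell)$ into at most $36$ pieces of diameter less than $t/2$. For each piece $A'$, polar coordinates around $y$, the claim and (4.1) give

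$$
\|1_{A'}\|^2=\int_{A'}\int_{A'}f(|y-y'|)\,dy'\,dy\le C\,t\ell\cdot\ell^\beta .
$$

The triangle inequality in $\tilde H$ concludes the proof. □

**Lemma 4.2.** *Assume (C1). Let $t,t'\le T$ and $x,x'\in\mathbb R^2$, and put $d=|t-t'|+|x-x'|$. Then $\Gamma=S(t,x-\cdot)-S(t',x'-\cdot)$ satisfies*

$$
N(\Gamma)\le Cd^{\alpha},\qquad\|\Gamma\|_{L^{4/3}(\mathbb R^2)}\le Cd^{1/4}.
$$

*In particular (1.4) holds, its second bound being the case $t'=0$, $x'=x$.*

*Proof.* Negative times may be replaced by $0$, and we may assume $d>0$. By symmetry, it suffices to bound the positive part $\Gamma_+$.

Put $r=t-|x-y|$ and $\bar r=t+|x-y|$. If $r\le0$, then $\Gamma_+(y)=0$. If $r>0$, then

$$
S(t,x-y)=\frac1{2\pi}(r\bar r)^{-1/2}\le(tr)^{-1/2}.
$$

If moreover $r>d$, the corresponding numbers for $(t',x')$ satisfy $0<r'\le r(1+d/r)$ and $0<\bar r'\le\bar r(1+d/r)$. Hence $S(t',x'-y)\ge(1-d/r)\,S(t,x-y)$. So for all $r>0$,

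$$
\Gamma_+(y)\le(tr)^{-1/2}\Big(1\wedge\frac dr\Big)\le C\sum_{k\in\mathbb Z}(t\,2^kd)^{-1/2}\,(1\wedge2^{-k})\,1_{A(t,2^kd)}(y-x).
$$

Lemma 4.1 now gives

$$
N(\Gamma_+)\le C\sum_{k\in\mathbb Z}(2^kd)^\alpha(1\wedge2^{-k})\le Cd^\alpha .
$$

The second estimate follows in the same way from $\|1_{A(t,\ell)}\|_{L^{4/3}}\le Ct^{1/2}\ell^{3/4}$. □

**Lemma 4.3.** *Under (C1) and (C2), $X^0$ is Hölder continuous of order $\frac\beta{2(1+\beta)}$ on $D$.*

*Proof.* Since $v_0\in L^4_{\rm loc}$, Lemma 4.2 shows that $(S(t,\cdot)*v_0)(x)$ is Hölder continuous on $D$ of order $\frac14>\frac\beta{2(1+\beta)}$. By scaling, the other term of $X^0$ equals

$$
\frac\partial{\partial t}\Big(t\int S(1,y)\,u_0(x+ty)\,dy\Big)=\int S(1,y)\big[u_0(x+ty)+t\,y\cdot\nabla u_0(x+ty)\big]\,dy .
$$

This has the required regularity by (C2), because $S(1,\cdot)$ is integrable and has compact support. □
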